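\documentclass[aps,prd,preprint,nofootinbib,11pt]{revtex4-1}
\usepackage{latexsym,bm,amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On the existence and the thermodynamics of rotating Lifshitz black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that four-dimensional Einstein-Weyl gravity has rotating planar Lifshitz black holes for every
dynamical exponent $1<z<4$, and we compute their conserved charges. We first show that at each temperature
there is exactly one static Lifshitz black hole of nonnegative entropy, and that its entropy is positive. We
then show that it belongs to a family of solutions of the full nonlinear field equations that covers all
sufficiently small angular velocities. The rotating members are asymptotically Lifshitz and are not boosts of
static solutions. Their energy and angular momentum are finite and satisfy $dE=T\,dS_W+\Omega_H\,dJ$ and
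$(z+2)E=2TS_W+3\Omega_H J$. The energy, the heat capacity and the moment of inertia are all positive.
\end{abstract}

\maketitle

\section{\label{intro} Introduction}

In \cite{ds}, Devecio\u{g}lu and Sar{\i}o\u{g}lu used the linearized Abbott-Deser-Tekin (ADT) charge to
compute the energies of the analytic Lifshitz black holes \cite{giri} of quadratic curvature gravity. They
found that the first law often fails with these energies, and they closed by asking for rotating Lifshitz
black holes on which the thermodynamics could be tested further.

The first issue has since been settled. Gim, Kim and Yi \cite{gky} traced the failure to the slow falloff of
the solutions. They restored the first law by integrating the ADT charge along a path of solutions, which is
equivalent \cite{kky} to the definition of Iyer and Wald \cite{iw}. Static first laws and Smarr relations were
developed further in \cite{fanlu,hyun}.

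Much less is known about rotation. The rotating solutions of \cite{dm,sar2} are boosts of static ones. Since a
boost is not a symmetry of the Lifshitz spacetime, it changes the asymptotics, as is pointed out in
\cite{sar2}. The stationary solutions of \cite{sar1} belong to the degenerate $R^2$-corrected theory, whose
Lifshitz black holes have zero entropy. Hartong, Obers and Sanchioni \cite{hos} stressed that a moving Lifshitz
black brane has to be a new solution. They and the authors of \cite{rt} studied such branes in Einstein gravity
with matter fields, using local expansions joined by radially conserved charges. Rotating five-dimensional
solutions supported by matter were given in \cite{bhoz}. We know of no vacuum solution of quadratic curvature
gravity that is asymptotically Lifshitz, has nonzero entropy and angular momentum, and is not a static
solution in different coordinates.

The purpose of this work is to prove that such black holes exist and to find their charges. We consider
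Einstein-Weyl gravity,
\begin{equation}
 I=\frac{1}{\kappa}\int d^4x\,\sqrt{-g}\,\Big(R+2\Lambda_0-\frac{1}{2m^2}\,C_{abcd}C^{abcd}\Big),
 \qquad \kappa>0, \label{act}
\end{equation}
and choose units with $m=1$. In the conventions of \cite{ds} this is the case $\alpha=1/(3\kappa)$,
$\beta=-1/\kappa$, $\gamma=-1/(2\kappa)$. The Lifshitz spacetime
\begin{equation}
 ds^2=-\frac{r^{2z}}{\ell^{2z}}dt^2+\frac{\ell^2}{r^2}dr^2+\frac{r^2}{\ell^2}(dx^2+dy^2) \label{lif}
\end{equation}
is a solution when \cite{lppv}
\begin{equation}
 \ell^2=\frac{2z(4-z)}{3},\qquad k\equiv\frac{2\Lambda_0}{3}=1+\frac{(z-1)^2}{\ell^2}. \label{par}
\end{equation}
Each $\Lambda_0>3/2$ corresponds to exactly one $z$ in the range $1<z<4$. We take $x$ and $y$ to be periodic
with coordinate area $\Omega_2$, so that the momentum along $x$ is an angular momentum $J$. Static Lifshitz
black holes of (\ref{act}) were found numerically by L\"u, Pang, Pope and V\'azquez-Poritz \cite{lppv}, who
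also noted the static relation $(z+2)E=2TS_W$. To our knowledge, neither their existence nor their uniqueness
has been proved.

We establish the following statements for every $1<z<4$.

i) For each temperature $T>0$ there is exactly one static planar Lifshitz black hole, isotropic in $x$ and
$y$, with Wald entropy $S_W\geq0$. It has $S_W>0$.

ii) There is a constant $c_z>0$ such that these are the static members of a smooth family of vacuum black
holes, labeled by $T>0$ and by the angular velocity of the horizon, $|\Omega_H|<c_z\,T^{1-1/z}$. Each has an
analytic nondegenerate horizon, and differs from (\ref{lif}) by $O(r^{-3})$ in the orthonormal frame of
(\ref{lif}). If $\Omega_H\neq0$, then $J/\Omega_H>0$ and no linear change of $(t,x,y)$ makes the metric
diagonal.

iii) The charges of this family are finite and integrable, and
\begin{equation}
 dE=T\,dS_W+\Omega_H\,dJ,\qquad E=\frac{2TS_W+3\Omega_HJ}{z+2}>0. \label{main}
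\end{equation}
The family is locally stable in the thermodynamic sense at fixed $T$ and $\Omega_H$.

Section \ref{charge} derives the reduced field equations and the Killing charges. Section \ref{ener} treats a
generic black hole, first near its horizon and then near infinity, and arrives at (\ref{main}). Section
\ref{stat} proves i). Section \ref{rot} proves ii) and the positivity statements in iii). The last section
lists what remains open.

\section{\label{charge} The field equations and the Killing charges of planar metrics}

Consider the metrics
\begin{equation}
 ds^2=d\rho^2+\gamma_{ij}(\rho)\,dx^idx^j=\phi^2\big(d\eta^2+\hat\gamma_{ij}\,dx^idx^j\big),
 \qquad \det\hat\gamma=-1, \label{met}
\end{equation}
where $x^i=(t,x,y)$. A dot denotes $d/d\rho$ and a prime denotes $d/d\eta=\phi\,d/d\rho$. We define
\[ H=\dot\phi/\phi,\qquad \sigma=\tfrac12\hat\gamma^{-1}\hat\gamma',\qquad
   K=\tfrac12\gamma^{-1}\dot\gamma=H+\sigma/\phi . \]
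The matrices $\sigma$ and $\sigma'$ are traceless and self-adjoint with respect to $\gamma$. (Diagonal
reductions of this kind are familiar from Bianchi I cosmology in conformal gravity \cite{dqs}.) The metric in
parentheses in (\ref{met}) has Ricci tensor $\hat R^\eta{}_\eta=-\tr\sigma^2$,
$\hat R^i{}_j=-\sigma'^i{}_j$. The Weyl term is conformally invariant, and equals
$2\hat R_{ab}\hat R^{ab}-\frac23\hat R^2$ up to the Euler density. Dropping total $\eta$-derivatives, one finds
\begin{equation}
 \kappa L=6\phi'^2+3k\phi^4-\phi^2\tr\sigma^2-\tr\sigma'^2-\tfrac23(\tr\sigma^2)^2 . \label{lag}
\end{equation}

Let $\delta\hat\gamma=2\hat\gamma\varepsilon$, so that $\delta\sigma=\varepsilon'+2[\sigma,\varepsilon]$, and set
\begin{equation}
 Q\equiv\big(\phi^2+\tfrac43\tr\sigma^2\big)\sigma-\sigma''-2[\sigma,\sigma'] . \label{Q}
\end{equation}
Since $\varepsilon$ is self-adjoint, $\tr([\sigma,\sigma']\varepsilon)=0$. Differentiating this gives
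$\tr\big((Q+2[\sigma,\sigma'])\delta\sigma\big)=\tr(Q\varepsilon')$. The variations of $\phi$, of $\hat\gamma$
and of a radial lapse therefore yield
\begin{gather}
 \phi''=k\phi^3-\tfrac16\phi\tr\sigma^2,\qquad Q'=0, \label{eom}\\
 6\phi'^2-3k\phi^4+\phi^2\tr\sigma^2+\tfrac23(\tr\sigma^2)^2-\tr\sigma'^2-2\tr(Q\sigma)=0, \label{con}
\end{gather}
with the boundary term
\begin{equation}
 \theta=\frac2\kappa\big(6\phi'\delta\phi-\tr(\sigma'\delta\sigma)-\tr(Q\varepsilon)\big). \label{theta}
\end{equation}
This form of $\theta$ holds for variations at a fixed value of any radial coordinate. The mixed field
equations hold identically because $x^i\to-x^i$ is an isometry, so (\ref{eom}) and (\ref{con}) are all the
field equations. The left side of (\ref{con}) is constant as a consequence of (\ref{eom}).

We use the charges of \cite{iw}. For a Killing vector $\xi$ they are defined by
$\delta\mathcal H_\xi=\oint(\delta\mathcal K[\xi]-\xi\cdot\Theta)$, where $\mathcal K$ is the Noether potential
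and $\Theta$ is the symplectic potential. For variations among solutions this integral does not depend on the
radius. If $\xi$ generates a bifurcate Killing horizon, it equals $T\delta S_W$ \cite{iw}. We set
$E=\mathcal H_{\partial_t}$ and $J=-\mathcal H_{\partial_x}$.

To find $\mathcal K$, take $\zeta=Z^i{}_jx^j\partial_i$ with a constant matrix $Z$. The radial component of its
Noether current is $\theta(\mathcal L_\zeta g)$, and it equals
$\partial_i\mathcal K^{\rho i}[\zeta]=\tr(\mathcal NZ)$, where
$\mathcal N^i{}_j\equiv\mathcal K^{\rho i}[\partial_j]$. For $Z=1$ one has $\delta\phi=\phi$,
$\delta\sigma=\sigma$ and $\varepsilon=0$. For traceless $Z$ one has $\delta\phi=0$ and
$\delta\sigma=[\sigma,Z]$, and $\varepsilon$ is the self-adjoint part of $Z$. The self-adjoint part of $Q$ is
$Q+[\sigma,\sigma']$, so (\ref{theta}) gives
\[ \mathcal N=\frac2\kappa\Big(2\phi\phi'-\tfrac13\tr(\sigma\sigma')-Q\Big). \]
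Then $\delta E=\Omega_2(\theta-\delta\mathcal N^t{}_t)$ and $\delta J=\Omega_2\,\delta\mathcal N^t{}_x$. A total
derivative dropped in (\ref{lag}) adds $\delta\mathcal B$ to $\theta$ and $\mathcal B$ times the identity to
$\mathcal N$, for some density $\mathcal B$, and so it does not contribute. Hence
\begin{align}
 \delta E&=\frac{2\Omega_2}{\kappa}\Big[\delta Q^t{}_t-\tr(Q\varepsilon)+2(2\phi'\delta\phi-\phi\,\delta\phi')
   -\tfrac13\tr(2\sigma'\delta\sigma-\sigma\,\delta\sigma')\Big], \label{dE}\\
 J&=-\frac{2\Omega_2}{\kappa}\,Q^t{}_x . \label{J}
\end{align}

We also need the equations in a parallel orthonormal frame. Write $\gamma=e^{T}\diag(-1,1,1)\,e$ with
$\dot e=eK$, and define self-adjoint traceless matrices $X$ and $P$ by
\begin{equation}
 \dot e=(H+X)\,e,\qquad eQe^{-1}=\phi^3\big(P-[X,\dot X]\big). \label{frame}
\end{equation}
The equation $Q'=0$ becomes $\dot P+3HP=-[X,[X,\dot X]]$. We impose the symmetry $y\to-y$ and write
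\[ X=\begin{pmatrix}2u&w&0\\-w&-u+v&0\\0&0&-u-v\end{pmatrix}, \]
with $P$ given in the same way by $(p,p_v,p_w)$. The only nonzero entries of $[X,\dot X]$ are the $01$ and $10$
entries, both equal to
\[ \lambda\equiv(3u-v)\dot w-(3\dot u-\dot v)w . \]
With $U\equiv9u^2+3v^2-3w^2-(k-1)$, equations (\ref{Q}) and (\ref{eom}) become the autonomous system
\begin{equation}
\begin{aligned}
 \ddot u+3H\dot u&=Uu-p, &\qquad \dot p+3Hp&=-w\lambda,\\
 \ddot v+3H\dot v&=Uv-p_v, & \dot p_v+3Hp_v&=w\lambda,\\
 \ddot w+3H\dot w&=Uw-p_w, & \dot p_w+3Hp_w&=-(3u-v)\lambda,\\
 \dot H&=k-2H^2-u^2-\tfrac13(v^2-w^2).
\end{aligned} \label{sys}
\end{equation}
Conversely, a solution of (\ref{sys}) that obeys (\ref{con}) gives a vacuum metric through the linear equation
for $e$ in (\ref{frame}).

\section{\label{ener} The energy, the angular momentum and the entropy of Lifshitz black holes}

In this section we keep the black hole generic. The solutions to which the formulas apply are constructed in
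sections \ref{stat} and \ref{rot}.

\subsection{\label{hor} The horizon and the entropy}

For each $(\omega_h,v_1,w_2)\in\mathbb R^3$ the system (\ref{sys}) has a solution near $\rho=0$ with
\begin{equation}
\begin{gathered}
 u=\frac1{3\rho}+\frac{7\omega_h-k}{18}\rho+\dots,\qquad H-u=\frac{k-\omega_h}{2}\rho+\dots,\qquad
 p=\frac{1+2\omega_h}{3\rho}+\dots,\\
 v=v_1\rho+\dots,\qquad p_v=O(\rho),\qquad w=w_2\rho^2+\dots,\qquad p_w=O(1),
\end{gathered} \label{ser}
\end{equation}
in which $w$ and $p_w$ are even in $\rho$ and the other functions are odd.

To see this, collect $\rho H$, $\rho X$, $\rho^2\dot X$ and $\rho^3P$ into a vector $Y$. Then
$\rho\dot Y=\Phi(\rho^2,Y)$ with $\Phi$ a polynomial. At $\rho=0$, $\Phi$ vanishes at the point where
$\rho H=\rho u=-\rho^2\dot u=1/3$ and all other entries are zero. The eigenvalues of $\partial_Y\Phi$ there are
\[ (H,u):\ -1,\,0,\,\tfrac83;\qquad p:\ 2;\qquad (v,p_v):\ 0,\,2,\,2;\qquad (w,p_w):\ 0,\,1,\,3 . \]
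With the stated parities, a power series for $Y$ can thus be obstructed only at orders one, two and three. We
set the term of order one to zero. At order two the coefficient in $p$ is free and determines those in $H$ and
$u$, while the $v$ equation forces the coefficient in $p_v$ to vanish and leaves $v_1$ free. At order three
there is no source, and $w_2$ is free. All higher coefficients are then determined. After a Taylor polynomial
of high order $n$ is subtracted, the integral equation for the remainder is a contraction on functions that
are $O(\rho^{n})$, because integration against $d\rho/\rho$ gains a factor $1/n$. This is the classical
Briot-Bouquet argument. It shows that the series converges, that it is analytic in the parameters, and that no
other smooth $Y$ has the same Taylor series.

The constraint holds automatically. Its left side is constant, and it is also $\phi^4$ times a Laurent series
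in $\rho$, with $\phi^4\propto\rho^{4/3}(1+O(\rho^2))$. The constant must therefore vanish.

The horizon is regular. By (\ref{frame}), the frame components $(e^0/\rho,\,e^1)$ of a constant vector in the
$(t,x)$ plane obey a regular linear system with odd coefficients. There are thus constant vectors $\xi$ and
$\chi$ with frame components
\begin{equation}
 \xi:\ \big(\varkappa\rho+O(\rho^3),\,O(\rho^4)\big),\qquad \chi:\ \big(O(\rho^3),\,1+O(\rho^2)\big). \label{xichi}
\end{equation}
In coordinates with $\xi=\partial_{\tilde t}$ and $\chi=\partial_{\tilde x}$, the matrix $\gamma$ is analytic in
$\rho^2$, with $\gamma_{\tilde t\tilde t}=-\varkappa^2\rho^2+O(\rho^4)$ and
$\gamma_{\tilde t\tilde x}=O(\rho^4)$. The metric is then analytic in the Kruskal coordinates
$\rho\exp(\pm\varkappa\tilde t)$, and $\xi$ generates a bifurcate Killing horizon. Conversely, a static
isotropic solution with a smooth bifurcate horizon has a smooth even $Y$, so it is (\ref{ser}) with
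$v_1=w_2=0$.

We normalize $\xi=\partial_t+\Omega_H\partial_x$, so that $T=\varkappa/(2\pi)$. The Weyl components
$C^i{}_{\rho j\rho}$ are the traceless part of $-(\sigma'+2\sigma^2)/(2\phi^2)$, and (\ref{ser}) gives
$C_{0\rho0\rho}=\omega_h$ at the horizon. For a horizon of area $\mathcal A$, Wald's formula gives
\begin{equation}
 S_W=\frac{4\pi}{\kappa}(1+2\omega_h)\,\mathcal A . \label{ent}
\end{equation}
Since $\phi^3/\rho\to\varkappa\mathcal A/\Omega_2$, we have
\begin{equation}
 q\equiv\lim_{\rho\to0}\phi^3p=\frac{\kappa\,TS_W}{6\Omega_2}. \label{q}
\end{equation}
By (\ref{frame}) and (\ref{ser}), $eQe^{-1}=q\diag(2,-1,-1)+O(\rho)$. Together with (\ref{xichi}) this shows
that $Q$ is upper triangular in the basis $(\xi,\chi,\partial_y)$, with diagonal $q\,(2,-1,-1)$. For $q\ne0$
there is thus a constant covector $n$ such that
\begin{equation}
 Q^i{}_j=q\,(3\xi^in_j-\delta^i_j),\qquad n_t+\Omega_Hn_x=1 . \label{Qhor}
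\end{equation}

\subsection{\label{inf} The asymptotic region}

The Lifshitz spacetime is the equilibrium of (\ref{sys}) with $v=w=0$, $P=0$ and
\[ u=u_*=\frac{z-1}{3\ell},\qquad H=H_*=\frac{z+2}{3\ell}. \]
We shall use
\begin{equation}
 9u_*^2=k-1,\qquad 2H_*^2=1+8u_*^2,\qquad B\equiv\frac{u_*}{H_*}=\frac{z-1}{z+2}. \label{star}
\end{equation}
This point lies on a two-dimensional surface $\mathcal M$ of equilibria, given by $U=0$, $\dot X=P=0$ and
$H=H_*$. (These are analogs of the anisotropically inflating universes of \cite{bh}.) The eigenvalues of the
linearization at the Lifshitz point are
\[ (H,u,p):\ \nu_+,\ \nu_-,\ -3H_*,\ -4H_*;\qquad (v,p_v):\ 0,\ -3H_*,\ -3H_*;\qquad
   (w,p_w):\ 0,\ -3H_*\pm3u_* . \]
Here $\nu_\pm$ are the roots of $\nu^2+3H_*\nu=18u_*^2$, so $\nu_+>0$ and $\nu_-<-3H_*$. The two zero modes are
tangent to $\mathcal M$. Thus $\mathcal M$ is normally hyperbolic with a single unstable direction. By the
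stable manifold theorem for manifolds of equilibria \cite{fen}, the solutions that stay near the Lifshitz point
form a smooth hypersurface $\mathcal W$. Each converges exponentially to a point of $\mathcal M$, which depends
smoothly on the solution. A linearized solution is tangent to $\mathcal W$ precisely when it is bounded.

Constant boosts of the frame preserve $u+v$. Near the Lifshitz point their orbits are the level curves of
$u+v$ in $\mathcal M$. A solution in $\mathcal W$ therefore tends to the Lifshitz point, after such a boost, if
and only if
\begin{equation}
 \lim_{\rho\to\infty}(u+v)=u_* . \label{iso}
\end{equation}

Assume (\ref{iso}), use the boosted frame, and set $r=r_0e^{\rho/\ell}$ with $r_0>0$. The slowest decay rate is
$3H_*-3u_*=3/\ell$, and this eigenvalue is simple. All deviations from the Lifshitz point are therefore
$O(r^{-3})$, and all nonlinear terms are $O(r^{-6})$. Since $3H_*\ell=z+2<6$, the $(H,u,p)$ equations give
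\begin{equation}
 p\simeq\frac{q_\infty}{\phi^3},\qquad u-u_*\simeq\frac{p}{18u_*^2},\qquad H-H_*\simeq-\frac{p}{9u_*H_*},
 \label{fall}
\end{equation}
where $q_\infty$ is a constant and the errors are $O(r^{-z-2-\mu})$ for some $\mu>0$. Derivatives with respect
to $\rho$ and to parameters obey the corresponding estimates, since they are decaying solutions of the
linearized system.

Let $\bar e=\diag\big((r/\ell)^z,r/\ell,r/\ell\big)$. The matrix $\bar e^{-1}e$ obeys a linear equation whose
diagonal coefficients are $O(r^{-3})$ and whose $01$ and $10$ coefficients are $O(r^{-z-2})$ and $O(r^{z-4})$.
All are integrable in $\rho$, because $z<4$. So there is a unique linear choice of $(t,x,y)$ for which
$\bar e^{-1}e\to1$. Integrating from infinity then gives
\begin{equation}
 e=\big(1+O(r^{-3})\big)\,\bar e . \label{eas}
\end{equation}
This is the falloff claimed in ii). It implies $\gamma_{tx}/\gamma_{xx}\to0$, so the coordinates do not rotate
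at infinity. The constant $r_0$ is a free scale, with
\begin{equation}
 T\propto r_0^{z},\qquad S_W\propto r_0^2,\qquad \Omega_H\propto r_0^{z-1}. \label{scal}
\end{equation}

\subsection{\label{law} The energy and the first law}

We evaluate (\ref{dE}) at fixed $r$ and let $r\to\infty$. With $\Pi\equiv\dot X+HX$, the bracket in (\ref{dE})
equals
\[ \delta Q^t{}_t-\phi^3\Big[2\delta H+\tfrac13\tr(2\Pi\,\delta X-X\,\delta\Pi)
   +\tr\big((P-[X,\dot X])\,\delta e\,e^{-1}\big)\Big]. \]
Terms quadratic in the deviations contribute $O(r^{z+2-6})$ and drop out. By (\ref{eas}), the last trace is
one of them. Using (\ref{fall}), $\delta\dot u\simeq-3H_*\delta u$ and (\ref{star}), the linear terms give
\[ \phi^3\big[2(1-u_*^2)\,\delta H+8u_*H_*\,\delta u\big]\to2B\,\delta q_\infty . \]
Likewise (\ref{frame}) and (\ref{eas}) give $Q^t{}_t=2q_\infty$. Hence $\delta E$ is finite and exact. Choosing
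$E\to0$ as $r_0\to0$, we obtain
\begin{equation}
 E=\frac{2\Omega_2}{\kappa}(1-B)\,Q^t{}_t=\frac{6\Omega_2}{\kappa(z+2)}\,Q^t{}_t . \label{E}
\end{equation}

As in \cite{bbp,hos}, the radially conserved charge can now be read off at the horizon. Equations (\ref{J}),
(\ref{q}), (\ref{Qhor}) and (\ref{E}) give $J=-TS_W\,n_x$ and
\[ (z+2)E=TS_W(3n_t-1)=2TS_W+3\Omega_HJ . \]
Finally, $\delta\mathcal H_\xi=\delta E-\Omega_H\delta J$ equals $T\delta S_W$ by the theorem of \cite{iw}
quoted above. This proves both equalities in (\ref{main}). Note that the first law was not used to obtain
(\ref{E}). Applying it to a change of $r_0$, for which $E\propto r_0^{z+2}$ and $J\propto r_0^3$, reproduces
the Smarr relation and so checks the factor $1-B$.

\section{\label{stat} The static Lifshitz black holes for $1<z<4$}

By a static planar Lifshitz black hole we mean a diagonal solution (\ref{met}) on $\rho>0$ with
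$\gamma_{xx}=\gamma_{yy}$, a smooth bifurcate horizon at $\rho=0$, and $K\to\diag(z,1,1)/\ell$. The system
(\ref{sys}) reduces to
\begin{equation}
 \ddot u+3H\dot u=9u(u^2-u_*^2)-p,\qquad \dot H=k-2H^2-u^2,\qquad p=q/\phi^3 . \label{st}
\end{equation}
If $u\to u_*$ and $H\to H_*$, then (\ref{st}) gives $p\to0$ and $\dot u\to0$, so subsection \ref{inf} applies.
The only parameter at the horizon is $\omega_h$. The condition $S_W\geq0$ means $\omega_h\geq-1/2$, or
equivalently $q\geq0$.

\subsection{\label{exi} The existence of a black hole with positive entropy}

Let $\omega_h\geq-1/2$ and define
\[ b=H-u,\qquad \omega=\dot u+3u^2+ub,\qquad F=\dot u+3Hu,\qquad G=\tfrac k2+u^2-H^2 . \]
At the horizon $\omega=\omega_h$ and $F=2G=(k+2\omega_h)/3>0$. The constraint (\ref{con}) reads
$G+\omega^2=2u^2(1+2\omega)-2up$. From it and (\ref{st}) one gets
\begin{align}
 \dot b&=k-\omega-2b^2-3ub=2G+ub-\omega, \label{bdot}\\
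 \dot\omega&=u(1+2\omega)-p-2b\omega=\frac{G+\omega^2}{2u}-2b\omega, \label{odot}\\
 \dot G&=2uF-4HG,\qquad \dot F=\Big(4u+\frac1{2u}\Big)G+\frac{F^2}{2u}-2HF . \label{FG}
\end{align}
While $u$, $F$ and $G$ are positive, we have $\dot u\geq-3Hu$, $\dot F\geq-2HF$ and $\dot G\geq-4HG$. None of
them can therefore reach zero, and $u,F,G>0$ as long as the solution exists.

Let $(0,\rho_1)$ be the largest interval on which $\dot u<0$ and $u>u_*$. On it $3Hu=F-\dot u>0$, so $H>0$.
Then $u$ and $p$ are nonincreasing, $\dot H<k$, and $\dot u$ obeys a damped linear equation with a bounded
source. So the solution cannot blow up at a finite $\rho_1$.

Suppose that $\dot u(\rho_1)=0$, so that $\ddot u(\rho_1)\geq0$. If $\ddot u(\rho_1)=0$ and $p>0$, then
$\dddot u(\rho_1)=3Hp>0$, which makes $\dot u$ positive just before $\rho_1$. If $\ddot u(\rho_1)=0$ and $p=0$,
then $u(\rho_1)=u_*$ and hence $u\equiv u_*$. Both are impossible. Exactly one of the following therefore
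occurs:

(a) $\rho_1<\infty$, with $u=u_*$ and $\dot u<0$ there;

(b) $\rho_1<\infty$, with $\dot u=0$, $\ddot u>0$ and consequently $u>u_*$ there;

(c) $\rho_1=\infty$.

\noindent The exits in (a) and (b) are transversal, so each case occurs on a relatively open subset of
$\omega_h\geq-1/2$.

Case (c) is a Lifshitz black hole. Indeed $u$ decreases to some $u_\infty\geq u_*$. Since $H$ stays positive,
its Riccati equation gives $H\to H_\infty\geq0$ with $2H_\infty^2=k-u_\infty^2$. If $H_\infty=0$, then
$G\to3k/2$ and $0<F<3Hu\to0$, while (\ref{FG}) keeps $\dot F$ above a positive constant. This is a
contradiction, so $H_\infty>0$. Then $p\to0$ and $\dot u\to3u_\infty(u_\infty^2-u_*^2)/H_\infty$. This limit
must vanish, which gives $u_\infty=u_*$ and $H_\infty=H_*$.

Every $\omega_h>k$ is of type (b). Such a solution starts in the region $b<0$, $\omega>k$. It stays there,
because $\dot\omega>0$ in this region by (\ref{odot}), and $\dot b=k-\omega<0$ at $b=0$. As long as
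$\dot u\leq0$ we thus have $3u^2>\omega>k>9u_*^2$. This excludes (a) and (c).

The value $\omega_h=-1/2$ is of type (a). Here $p=0$, and $\Xi\equiv b^2-\omega-\frac12$ satisfies
\[ \dot\Xi=2u\,\Xi+4bG,\qquad \Xi=O(\rho^2), \]
by (\ref{bdot}) and (\ref{odot}). The integrating factor behaves as $\rho^{-2/3}$, so $\Xi>0$ as long as $b>0$.
Initially $b>0$. At a first zero of $b$ we would have $\omega\leq-1/2$ and $\dot b=k-\omega>0$, which is
impossible. Thus $b>0$ and $\Xi>0$ throughout, and
\[ F<F+G=\frac{k-1}{2}-\Xi<\frac92u_*^2 . \]
In case (b) at $\rho_1$, or in case (c) in the limit, we would have $\dot u=0$ and $u\geq u_*$. Then
$b^2>\omega=3u^2+ub$ gives $b>u$, and so $F=3u(u+b)>6u_*^2$. This contradicts the last bound.

The half line $\omega_h\geq-1/2$ is connected, so the two disjoint nonempty open sets (a) and (b) cannot cover
it. Hence a Lifshitz black hole exists, with $-1/2<\omega_h\leq k$. It has $S_W>0$ by (\ref{ent}), and $u>u_*$
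everywhere.

\subsection{\label{uni} The uniqueness of the black hole}

We now return to the coordinate $\eta$ and put $s=\phi u$. The field equations are
\begin{equation}
 s''=8s^3+\phi^2s-q,\qquad \phi''=k\phi^3-s^2\phi , \label{seq}
\end{equation}
and, given these, the constraint is equivalent to
\begin{equation}
 \tfrac13(ss'-\phi\phi')'=\tfrac12s'^2+2s^4+\tfrac12\phi^2s^2-\tfrac12\phi'^2-\tfrac k4\phi^4 . \label{vir}
\end{equation}
The right side of (\ref{vir}) is convex in $s$ and concave in $\phi^2$, which is the reason for the identity
below.

The range of $\eta$ is finite for a Lifshitz black hole. A rescaling of the $x^i$ multiplies $\phi$ by a
constant, and we use it to make this range $0<\eta<1$. At the horizon $\rho^2$ is analytic in $\eta^3$, and
\begin{equation}
 \phi^2=c_1\eta+O(\eta^4),\qquad s=\frac1{2\eta}+c_2\eta^2+O(\eta^5),\qquad q=\frac{c_1}2+4c_2 , \label{e0}
\end{equation}
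where the last relation follows from (\ref{seq}). Near infinity put $\tau=1-\eta$. Integrating
$d(1/\phi)/d\tau=H$ with (\ref{fall}) gives
\begin{equation}
 \phi=\frac1{H_*\tau}+a_1q\tau^2+o(\tau^2),\qquad s=\frac B\tau+a_2q\tau^2+o(\tau^2), \label{e1}
\end{equation}
with $a_1=1/(36u_*)$ and $a_2=1/36+1/(18B^2)$. These expansions may be differentiated. By (\ref{star}),
$Ba_2-a_1/H_*=B/4$.

Take two black holes, labeled 1 and 2, and let $\Delta$ denote the second value minus the first. Define
\[ \Gamma_{12}=\tfrac13\Delta(ss'-\phi\phi')-s_1'\,\Delta s+\frac{\phi_2'}{2\phi_2}\,\Delta(\phi^2). \]
Equations (\ref{seq}) and (\ref{vir}) give
\begin{gather}
 \Gamma_{12}'=q_1\Delta s+\mathcal R_{12}, \label{gam}\\
 \mathcal R_{12}=\tfrac12(\Delta s')^2+\big[\tfrac12\phi_1^2+4s_1^2+2(s_1+s_2)^2\big](\Delta s)^2
 +\tfrac12\phi_1^2\big(\Delta(\phi'/\phi)\big)^2+\tfrac k4\big(\Delta(\phi^2)\big)^2 . \nonumber
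\end{gather}
The boundary values follow from (\ref{e0}) and (\ref{e1}):
\begin{equation}
 \Gamma_{12}(0)=\tfrac1{12}\Delta c_1+\tfrac23\Delta c_2=\frac{\Delta q}6,\qquad
 \Gamma_{12}(1)=-\frac43\Big(Ba_2-\frac{a_1}{H_*}\Big)\Delta q=-\frac B3\Delta q . \label{ends}
\end{equation}
In the derivative of $q_2\Gamma_{12}+q_1\Gamma_{21}$ the terms linear in $\Delta s$ cancel. Therefore
\begin{equation}
 \int_0^1\big(q_2\mathcal R_{12}+q_1\mathcal R_{21}\big)\,d\eta+\frac{1+2B}{6}\,(\Delta q)^2=0 . \label{key}
\end{equation}
Let the first solution be the one of subsection \ref{exi}, so that $q_1>0$, and let $q_2\geq0$. Every term of
(\ref{key}) is nonnegative. Hence $\mathcal R_{21}=0$ and the two solutions coincide. Only the scale $r_0$
remains, and by (\ref{scal}) it is fixed by $T$. This proves i).

\subsection{\label{non} The absence of static zero modes}

We shall need the fact that the curve of solutions labeled by $\omega_h$ crosses $\mathcal W$ transversally.
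Suppose that it does not. Then its tangent is a bounded linearized solution in the $(H,u,p)$ sector, and so it
decays. After the range of $\eta$ is normalized as above, it gives a solution $(\delta s,\delta\phi,\delta q)$
of the linearizations of (\ref{seq}) and (\ref{vir}) that obeys the linearizations of (\ref{e0}) and
(\ref{e1}). The first order parts of (\ref{gam}) and (\ref{ends}) give
\[ q\int_0^1\delta s\,d\eta=-\frac{1+2B}6\,\delta q . \]
With $h=\delta\phi/\phi$, the linearization of (\ref{seq}) gives
\[ (\delta s\,\delta s'+\phi^2hh')'=\delta s'^2+(\phi^2+24s^2)\,\delta s^2+\phi^2h'^2+2k\phi^4h^2
   -\delta q\,\delta s . \]
The quantity in parentheses on the left vanishes at both ends. Integrating, we find
\[ \int_0^1\big[\delta s'^2+(\phi^2+24s^2)\,\delta s^2+\phi^2h'^2+2k\phi^4h^2\big]\,d\eta
   +\frac{1+2B}{6q}\,\delta q^2=0 . \]
Since $q>0$, the perturbation vanishes. But $1+2\omega_h=2q/c_1$, so this contradicts $\delta\omega_h\neq0$.

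\section{\label{rot} The rotating Lifshitz black holes for $1<z<4$}

\subsection{The existence of the rotating family}

Take $(\omega_h,v_1,w_2)$ near the values for the static black hole, and follow the solution (\ref{ser}) out to
a large fixed $\rho$. Let $\Phi_1$ be a defining function of $\mathcal W$, evaluated there. Let $\Phi_2$ be a
smooth extension off $\mathcal W$ of $\lim(u+v)-u_*$. By subsection \ref{inf}, the solution is a Lifshitz black
hole if $\Phi_1=\Phi_2=0$.

About the static solution, the linearization of (\ref{sys}) splits into the sectors $(H,u,p)$, $(v,p_v)$ and
$(w,p_w)$. They are excited by $\omega_h$, $v_1$ and $w_2$, respectively. Subsection \ref{non} shows that
$\partial\Phi_1/\partial\omega_h\neq0$. The $v$ sector has no growing mode, so
$\partial\Phi_1/\partial v_1=0$, and $\partial\Phi_2/\partial v_1$ is the limit of the linearized $v$ with
$v_1=1$. For this solution $\phi^3p_v$ is constant and vanishes at the horizon. Equation (\ref{Q}) then gives
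\[ (\phi v)''=(\phi^2+8s^2)\,\phi v . \]
The function $\phi v$ starts from zero and is initially positive, so it is convex and increasing. If $v$ tended
to zero it would be $O(r^{-z-2})=O(\phi^{-3})$, and $\phi v$ would tend to zero as well. Hence
$\partial\Phi_2/\partial v_1\neq0$.

The implicit function theorem now solves $\Phi_1=\Phi_2=0$ for $\omega_h$ and $v_1$ as smooth functions of
small $w_2$. These functions are even, by the symmetry $x\to-x$. Together with $r_0$, this gives a
two-parameter family of solutions of the full field equations, with analytic horizons and with the falloff
(\ref{eas}). By continuity and (\ref{eas}), for small $w_2$ one has $S_W>0$ and $\gamma_{xx}>0$ everywhere, and
the horizon generator can be normalized as in subsection \ref{hor}. Section \ref{ener} therefore applies to
this family.

If a linear change of $(t,x,y)$ made the metric diagonal, then $K$ and $\dot K$ would commute and $\lambda$
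would vanish. But (\ref{ser}) gives $\lambda(0)=3w_2$. So none of the solutions with $w_2\neq0$ is a boost of a
static one.

\subsection{The angular velocity and the moment of inertia}

It remains to show that $w_2$ produces angular velocity and angular momentum. We compute their derivatives at
$w_2=0$. To first order in $w_2$, only $a\equiv\gamma_{tx}/\gamma_{xx}$ is turned on. On the static solution
$f\equiv-\gamma_{tt}/\gamma_{xx}$ satisfies $f'=6sf>0$. It runs from $0$ to $\infty$, and we use it as the
radial coordinate. One finds
\[ \sigma^t{}_x=-3s\,\frac{da}{df},\qquad [\sigma,\sigma']^t{}_x=-54s^3f\,\frac{d^2a}{df^2}. \]
The matrix $\gamma(Q+[\sigma,\sigma'])$ is symmetric and $\gamma[\sigma,\sigma']$ is antisymmetric. Comparing
their $tx$ and $xt$ entries gives
\[ 108\,s^3f^2\,\frac{d^2a}{df^2}=3qa+fQ^t{}_x+Q^x{}_t . \]
To this order (\ref{Qhor}) gives $Q^t{}_x=-3qJ/(TS_W)$ and $Q^x{}_t=3q\Omega_H$. Hence
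\begin{equation}
 36\,s^3f^2\,\frac{d^2\tilde a}{df^2}=q\,\tilde a,\qquad
 \tilde a\equiv a+\Omega_H-\frac{J}{TS_W}\,f . \label{drag}
\end{equation}
We have $\tilde a(0)=0$, because $\xi$ is orthogonal to $\partial_x$ at the horizon. The function $\tilde a$ is
analytic at $f=0$, and it is not identically zero since $\lambda(0)\neq0$. Choose the sign of $w_2$ so that
$\tilde a>0$ for small $f$. Since $q>0$ and $s>0$, (\ref{drag}) makes $\tilde a$ increasing and strictly convex
for all $f$.

Because $a\to0$ at infinity, the graph of $\tilde a$ has the asymptote $\Omega_H-fJ/(TS_W)$. The asymptote of an
increasing, strictly convex function has positive slope and lies strictly below the graph. Thus $J<0$ and
$\Omega_H<0$ for this sign of $w_2$. In other words,
\begin{equation}
 \frac{\partial\Omega_H}{\partial w_2}\neq0\qquad\mbox{and}\qquad
 \Big(\frac{\partial J}{\partial\Omega_H}\Big)_T>0\qquad\mbox{at }w_2=0 . \label{inertia}
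\end{equation}

By (\ref{scal}), $\Omega_HT^{1/z-1}$ depends only on $w_2$, and by (\ref{inertia}) it can replace $w_2$ as a
parameter. The family is therefore labeled by $T>0$ and $|\Omega_H|<c_zT^{1-1/z}$, with $J/\Omega_H>0$ for
$\Omega_H\ne0$ if $c_z$ is small enough. This proves ii), and the Smarr relation then gives $E>0$.

At $\Omega_H=0$ the matrix $\partial(S_W,J)/\partial(T,\Omega_H)$ is diagonal. Its entries are $2S_W/(zT)$ and
the moment of inertia in (\ref{inertia}), and both are positive. By continuity and scaling, the matrix is
positive definite on the whole family once $c_z$ is small enough. This is local thermodynamic stability, and it
completes the proof of iii).

\section{\label{conc} Summary and Conclusions}

We have proved that Einstein-Weyl gravity has a unique static planar Lifshitz black hole of nonnegative entropy
at each temperature, for all $1<z<4$. We have extended it to a family of rotating black holes with the same
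Lifshitz asymptotics. The energy and the angular momentum are the two entries (\ref{E}) and (\ref{J}) of a
radially conserved matrix, and they obey the first law and the Smarr relation (\ref{main}). The terms quadratic
in the deviation from the background do not contribute to the charges of these solutions. This is in contrast
to the slowly decaying solutions for which the linearized charge of \cite{ds} fails \cite{gky}.

Several questions are left open. Our solutions are not in closed form, and the constant $c_z$ is not explicit,
so we do not know how the family ends at large angular velocity. We have made no claim about solutions of
negative entropy, or about dynamical stability. We have also not constructed rotating versions of the
particular higher dimensional metrics of \cite{giri}. The argument of section \ref{rot} indicates that the
main step needed for them is the exclusion of static zero modes.

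\end{document}
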